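# A SHORT PROOF OF THE RESTRICTION THEOREM FOR FULLY NONLINEAR SUBEQUATIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson proved a general theorem on restricting viscosity subsolutions to a submanifold. They then applied it, by separate arguments, to geometric subequations and to subequations with a euclidean model. We give short, self-contained proofs of all three results. The general theorem follows from one inequality on a shrinking ball. For a subequation with a euclidean model, one matrix estimate shows that restriction holds to every submanifold, with no compatibility between the model and the submanifold. The geometric theorem then becomes a corollary.

**TABLE OF CONTENTS**

1. Introduction.
2. Subequations and Restriction.
3. The General Restriction Theorem.
4. Restriction for Subequations with a Euclidean Model.
5. The Geometric Restriction Theorem.

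## 1. Introduction

A subequation $F$ on a manifold $Z$ is a constraint on the 2-jets of functions. Restricting jets to a submanifold $i:X\subset Z$ produces a constraint $H\equiv\overline{i^*F}$ on $X$. A smooth subsolution of $F$ restricts to a subsolution of $H$, but an upper semi-continuous one need not. The main theorem of Harvey and Lawson [HL₁, Thm. 4.2] gives a sufficient condition, the *Restriction Hypothesis*, which is recalled in Section 3.

**The General Restriction Theorem 3.1.** *If $F$ satisfies the Restriction Hypothesis, then*
$$u\in F(Z)\quad\Rightarrow\quad u|_X\in H(X).$$

The proof in [HL₁] parallels [C, Lemma 4.1] (cf. [CIL, §3]). It maximizes a penalized function on a fixed ball, compares the maximum values $M_\epsilon$ and $M_{2\epsilon}$, identifies their limit, and locates the cluster points of the maximizers. We use the same penalty, but choose a small ball first and the penalty parameter afterwards. The maximizers then converge by construction, and all three of those steps disappear.

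The larger saving is in the two principal applications. The first [HL₁, Thm. 8.1] concerns subequations which are jet equivalent to a constant coefficient model *modulo $X$*, that is, by an equivalence compatible with restriction to $X$. In Section 4 we prove more, by a shorter argument.

**THEOREM 4.2.** *If $F$ is locally jet equivalent to a constant coefficient subequation, then restriction holds for $F$ to every submanifold.*

The idea is to use the model only to move a jet from a point near $X$ to a point of $X$. This move differs from the identity by the order of the distance to $X$, and nothing else about it is needed.

The second application [HL₁, Thm. 6.6] concerns the plurisubharmonic functions determined by a family $\mathbb G$ of tangent planes on a riemannian manifold.

**THEOREM 5.2.** *The restriction of a $\mathbb G$-plurisubharmonic function to a $\mathbb G$-flat submanifold $X$ is $\mathbb G(TX)$-plurisubharmonic.*

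In [HL₁] this requires a separate restriction theorem for linear operators. Here it follows from Theorem 4.2 and the Gauss formula.

**Note 1.1. (Earlier Work).** Choosing the radius before the penalty is the device of McShane's proof of the Lagrange multiplier rule [M]. Islah [I] uses a quantitative form of it to restrict Lipschitz solutions of first-order equations. Jet equivalence and its relation to orthonormal frames come from [HL₂]. The count of orders of vanishing in Section 4, and the extension of plane fields in Section 5, are adapted from [HL₁].

What appears to be new is the removal of the condition "modulo $X$" and the resulting deduction of the geometric theorem. The later accounts [HL₃, §6] and [HL₄, §9] rely on the proofs in [HL₁], and the latter retains that condition. A statement for $C^2$ embeddings and pure second-order constant coefficient subequations appears without proof in [PR, Thm. 3.4], where it is attributed to [HL₁] and applied to affine subspaces.

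No result from these papers is used in the proofs below.

## 2. Subequations and Restriction

Manifolds are smooth and submanifolds are embedded. Let $J^2(Z)$ be the bundle of 2-jets of functions on $Z$. In a chart, the jet $J_z\varphi=(\varphi(z),D_z\varphi,D^2_z\varphi)$ lies in
$$\mathbf J^2_N\equiv\mathbf R\times\mathbf R^N\times{\rm Sym}^2(\mathbf R^N),\qquad N=\dim Z.$$
A **subequation** is a closed set $F\subset J^2(Z)$ whose fibres $F_z$ are stable under adding $(0,0,A)$ with $A\ge0$.

Let $u:Z\to[-\infty,\infty)$ be upper semi-continuous. A **test function** for $u$ at $z$ is a $C^2$ function $\varphi$ with $u\le\varphi$ near $z$ and $u(z)=\varphi(z)$. Given any set $F\subset J^2(Z)$, we call $u$ **$F$-subharmonic**, and write $u\in F(Z)$, if $J_z\varphi\in F_z$ for all such $z$ and $\varphi$.

For a submanifold $i:X\subset Z$, let $i^*:J^2(Z)|_X\to J^2(X)$ be restriction of jets. Let $H\equiv\overline{i^*F}$, where the closure is taken in the total space $J^2(X)$.

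**Definition 2.1.** **Restriction to $X$ holds for $F$** if $u|_X\in H(X)$ for every $u\in F(Z)$.

This is a local property. Coordinates $z=(x,y)\in\mathbf R^n\times\mathbf R^m$ are **adapted** if $X=\{y=0\}$. In such coordinates we use the matrices of the projections $\pi(x,y)=x$ and $P(x,y)=(0,y)$. Then
$$i^*(r,p,A)=(r,\ \pi p,\ \pi A\pi^t),\qquad \pi P=0,\qquad P=PP^t. \tag{2.1}$$

## 3. The General Restriction Theorem

Let $Z\subset\mathbf R^n\times\mathbf R^m$ be open, let $X=Z\cap\{y=0\}$, and let $F$ be a subequation on $Z$.

**The Restriction Hypothesis.** For each $z_0=(x_0,0)\in X$, a jet $(r_0,p_0,A_0)\in\mathbf J^2_n$ belongs to $H_{x_0}$ whenever there are positive numbers $\epsilon_k\to0$, points $z_k=(x_k,y_k)$ and numbers $r_k$ such that
$$J_k\equiv\left(r_k,\ \Big(p_0+A_0(x_k-x_0),\ \frac{y_k}{\epsilon_k}\Big),\ \begin{pmatrix}A_0&0\\0&\frac1{\epsilon_k}I\end{pmatrix}\right)\in F_{z_k} \tag{3.1}$$
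and
$$x_k\to x_0,\qquad \frac{|y_k|^2}{\epsilon_k}\to0,\qquad r_k\to r_0. \tag{3.2}$$

**The General Restriction Theorem 3.1.** *If $F$ satisfies the Restriction Hypothesis, then restriction to $X$ holds for $F$.*

**Proof.** Let $u\in F(Z)$, and let $\varphi$ be a test function for $u|_X$ at $x_0$. Since $H$ is closed, it suffices to show that $(r_0,p_0,A_0)\equiv J_{x_0}\varphi+(0,0,\eta I)$ lies in $H_{x_0}$ for each $\eta>0$. Let $Q(x)$ be the quadratic polynomial with this jet at $x_0$, and put $w\equiv u-Q$. Then $w(z_0)=0$ and, by Taylor's theorem, $w<0$ at all other points of $X$ near $z_0$.

For large $k$, let $B_k$ be the closed ball of radius $1/k$ about $z_0$. The open sets $\{w<|y|^2/2\epsilon\}$ increase as $\epsilon\downarrow0$. They cover the sphere $\partial B_k$, since $w<0$ at those of its points where $y=0$. By compactness one of them, with $\epsilon=\epsilon_k<1/k$, contains $\partial B_k$.

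Thus $w-|y|^2/2\epsilon_k$ is negative on $\partial B_k$ and zero at the center. It therefore attains its maximum over $B_k$ at an interior point $z_k$, and
$$0\ \le\ \frac{|y_k|^2}{2\epsilon_k}\ \le\ w(z_k). \tag{3.3}$$
The balls shrink to $z_0$, so $\limsup w(z_k)\le w(z_0)=0$. Hence both quantities in (3.3) tend to zero, which gives (3.2) with $r_k\equiv u(z_k)=Q(x_k)+w(z_k)$. Finally, $Q+|y|^2/2\epsilon_k$ plus a constant is a test function for $u$ at $z_k$, which gives (3.1). The hypothesis now yields $(r_0,p_0,A_0)\in H_{x_0}$. ∎

## 4. Restriction for Subequations with a Euclidean Model

For $g,h\in{\rm GL}_N$ and a linear map $L:\mathbf R^N\to{\rm Sym}^2(\mathbf R^N)$, consider the linear transformation of $\mathbf J^2_N$ given by
$$(r,p,A)\ \mapsto\ (r,\ gp,\ hAh^t+L(p)). \tag{4.1}$$
Composition makes the triples $(g,h,L)$ into a Lie group. An **automorphism** of $J^2(U)$, for a chart $U$, is a smooth map $z\mapsto\Phi_z$ from $U$ to this group. By the chain rule, a change of coordinates acts on jets by an automorphism. So the next definition does not depend on the chart.

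**Definition 4.1.** A subequation $F$ has a **euclidean model** near a point if, on some chart $U$ about that point, there are an automorphism $\Phi$ and a set $\mathbf F\subset\mathbf J^2_N$ with
$$\Phi_z(F_z)=\mathbf F\qquad\text{for all } z\in U. \tag{4.2}$$
In the language of [HL₁], $F$ is *locally jet equivalent to a constant coefficient subequation* when this holds near every point.

**THEOREM 4.2.** *Let $X\subset Z$ be any submanifold. If $F$ has a euclidean model near each point of $X$, then restriction to $X$ holds for $F$.*

**Proof.** We work in an adapted chart on which (4.2) holds, and verify the Restriction Hypothesis. Assume (3.1) and (3.2). In particular $y_k\to0$. Set
$$\Psi_k\equiv\Phi_{(x_k,0)}^{-1}\,\Phi_{(x_k,y_k)}.$$
By (4.2), $\Psi_k$ carries $F_{z_k}$ onto $F_{(x_k,0)}$, so $i^*\Psi_kJ_k\in(i^*F)_{x_k}$. It suffices to show that these jets converge to $(r_0,p_0,A_0)$.

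Since $\Phi$ is smooth, the components $(g_k,h_k,L_k)$ of $\Psi_k$ satisfy
$$g_k-I,\quad h_k-I,\quad L_k\ =\ O(|y_k|). \tag{4.3}$$
Write
$$J_k=J_k'+\frac1{\epsilon_k}(0,\,Pz_k,\,P).$$
The jets $J_k'$ converge to $\big(r_0,(p_0,0),{\rm diag}(A_0,0)\big)$, and $\Psi_k$ converges to the identity. Hence $i^*\Psi_kJ_k'\to(r_0,p_0,A_0)$. For the other summand, (2.1) gives
$$i^*\Psi_k(0,Pz_k,P)=\Big(0,\ \ (\pi g_kP)(Pz_k),\ \ (\pi h_kP)(\pi h_kP)^t+\pi L_k(Pz_k)\pi^t\Big).$$
By (4.3) and $\pi P=0$, each of $\pi g_kP$, $\pi h_kP$, $L_k$ and $Pz_k$ is $O(|y_k|)$. So this jet is $O(|y_k|^2)$, and after division by $\epsilon_k$ it tends to zero by (3.2). ∎

The subequation $F$ is **locally jet equivalent modulo $X$** to $\mathbf F$ if, near each point of $X$, (4.2) holds in an adapted chart with $i^*\Phi_{(x,0)}=\phi_x\,i^*$ for some automorphism $\phi$ of $J^2(X\cap U)$. This extra condition serves only to identify $H$.

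**Corollary 4.3.** ([HL₁, Thm. 8.1]). *If $F$ is locally jet equivalent modulo $X$ to $\mathbf F$, then restriction to $X$ holds for $F$, and $H$ is locally jet equivalent to the constant coefficient subequation $\overline{i^*\mathbf F}$.*

**Proof.** The first assertion is contained in Theorem 4.2. For the second, apply $i^*$ to (4.2) to get $\phi(i^*F)=(X\cap U)\times i^*\mathbf F$. Since $\phi$ is a homeomorphism, we may take closures. ∎

**Remark 4.4.** Smoothness of $\Phi$ entered only through (4.3). It is enough that its components be continuous, and uniformly Lipschitz in $y$, in the adapted chart.

**Example 4.5. (Theorem 4.2 is Stronger than Corollary 4.3).** On $\mathbf R^2$ take $F=\{|p|\le1,\ A\ge0\}$. Let $X$ be a curve with unit tangent $\tau$, unit normal $\nu$ and curvature $\kappa$. In arc length, the restriction of a jet has derivatives $v'=\langle p,\tau\rangle$ and $v''=A(\tau,\tau)+\kappa\langle p,\nu\rangle$. Hence $H$ is given by
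$$|v'|\le1,\qquad v''\ge-|\kappa|\sqrt{1-(v')^2},$$
and restriction holds by Theorem 4.2. For the curve $y=x^3$, the fibre of $H$ is a polyhedron at the origin and nowhere else. So $H$ has no euclidean model near the origin, and the hypothesis of Corollary 4.3 fails.

## 5. The Geometric Restriction Theorem

Now let $Z$ be riemannian, with ${\rm Hess}\,f(V,V')=VV'f-(\nabla_VV')f$. If $e_a=\sum_j h_{aj}\partial_j$ is a local orthonormal frame, then
$$\Big(f,\ (e_af),\ \big({\rm Hess}\,f(e_a,e_b)\big)\Big)=\Big(f,\ hDf,\ h\big(D^2f-\Gamma(Df)\big)h^t\Big), \tag{5.1}$$
where $\Gamma(p)_{ij}=\sum_l\Gamma^l_{ij}p_l$ is formed from the Christoffel symbols. This has the form (4.1). *So a subequation defined by requiring the left side of (5.1) to lie in a fixed set has a euclidean model.*

Let $B$ be the second fundamental form of a submanifold $X$. For vectors $V,V'$ tangent to $X$, the Gauss formula gives
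$${\rm Hess}\,f(V,V')={\rm Hess}_X(f|_X)(V,V')-B(V,V')f. \tag{5.2}$$

Fix a closed subset $\mathbb G$ of the Grassmann bundle $G(d,TZ)$. As in [HL₁, §6], assume that there is a smooth fibre-preserving retraction $R$ of a neighborhood of $\mathbb G$ onto $\mathbb G$. Write ${\rm tr}_W$ for the trace of a form restricted to a plane $W$. Let $F_{\mathbb G}$ be the set of jets satisfying
$${\rm tr}_W{\rm Hess}\,f\ge0\qquad\text{for all $W\in\mathbb G$ at the base point.}$$
The $F_{\mathbb G}$-subharmonic functions are called **$\mathbb G$-plurisubharmonic**. The set $\mathbb G(TX)$ of planes in $\mathbb G$ tangent to $X$ defines $F_{\mathbb G(TX)}\subset J^2(X)$ in the same way, using ${\rm Hess}_X$.

**Definition 5.1.** The submanifold $X$ is **$\mathbb G$-flat** if

(a) each plane in $\mathbb G(TX)$ extends to a smooth local field of such planes on $X$, and

(b) ${\rm tr}_WB=0$ for all $W\in\mathbb G(TX)$.

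**THEOREM 5.2.** ([HL₁, Thm. 6.6]). *If $X$ is $\mathbb G$-flat and $u$ is $\mathbb G$-plurisubharmonic on $Z$, then $u|_X$ is $\mathbb G(TX)$-plurisubharmonic.*

**Proof.** Fix a plane $W_0\in\mathbb G(TX)$ at $x_0$, and extend it to a field $W(x)$ as in (a). In an adapted chart, translate $W(x)$ to the point $(x,y)$ and apply $R$. This extends $W$ to a smooth field of planes in $\mathbb G$ on a neighborhood $U$ of $x_0$ in $Z$. On $U$ the function $u$ is subharmonic for
$$E\equiv\{{\rm tr}_W{\rm Hess}\ge0\}\ \supset\ F_{\mathbb G}|_U.$$
Apply (5.1) to a local orthonormal frame whose first $d$ vectors span $W$. This shows that $E$ has the euclidean model $\{A_{11}+\cdots+A_{dd}\ge0\}$. By Theorem 4.2, $u|_{X\cap U}$ is $\overline{i^*E}$-subharmonic.

By (5.2) and (b), $i^*E$ lies in the closed set $\{{\rm tr}_W{\rm Hess}_X\ge0\}$. Therefore every test function $\varphi$ for $u|_X$ at $x_0$ satisfies ${\rm tr}_{W_0}{\rm Hess}_X\varphi\ge0$. Since $W_0$ was arbitrary, the theorem follows. ∎

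By Remark 4.4, the same proof works if the fields in (a) are only continuous, because the frame can be taken to be a smooth function of $z$ and $W(x)$.

**Note 5.3. (Minimal Submanifolds).** A minimal $d$-dimensional submanifold whose tangent planes lie in $\mathbb G$ is $\mathbb G$-flat. In that case Theorem 5.2 says that $u|_X$ is subharmonic for the induced metric (cf. [HL₁, Thm. 6.4]).

**Note 5.4. (Universal Subequations).** The universal riemannian subequations of [HL₁, §9], with or without a $G$-structure, are defined by requiring the left side of (5.1) to lie in a fixed set. By Theorem 4.2, restriction holds for them to every submanifold. Thus the hypotheses "totally geodesic" and "$G$-adaptable" in [HL₁, Thms. 9.2 and 9.5] are not needed for that conclusion.
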